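\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Ar{\mathbf{Ar}}
\newcommand\IC{\mathbf{ICones}}
\newcommand\FM{\mathsf{FMeas}}
\newcommand\Cone{\mathsf C}
\newcommand\Lor{\mathsf L}
\newcommand\RR{\mathbb R}
\newcommand\Rp{\mathbb R_{\geq0}}
\newcommand\NN{\mathbb N}
\newcommand\JJ{\mathbb J}
\newcommand\EE{\mathbb E}
\newcommand\sX{\mathsf X}
\newcommand\sY{\mathsf Y}
\newcommand\cM{\mathcal M}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\lol{\multimap}
\newcommand\ana{\Rightarrow_{\mathsf a}}
\newcommand\one{\mathbf 1}

\title{Size and duality in integrable cones}
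\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrhard and Geoffroy proved that integrable cones form a model of
intuitionistic Linear Logic with two exponentials, provided that the
measurable spaces over which one integrates form a small category. We remove
this hypothesis. This gives a single model containing the substochastic
kernels between all measurable spaces as a full subcategory. We then prove
their conjecture that the model is not classical, and show that no restriction
to well-behaved cones can make it so: the cone over every metrizable compact
convex set is a retract of one fixed linear type of order three over the real
line. Order three is optimal. It follows that no full subcategory which
contains the unit and the cone of measures on the real line, and is closed
under linear implication, is $*$-autonomous.
\end{abstract}

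\section*{Introduction}

The linear models of higher-order probabilistic programming differ in the data
that they represent and in the duality that they offer:
\begin{itemize}
\item probabilistic coherence spaces (PCSs)~\cite{DE} are a model of classical
  Linear Logic, but their data-types are countable;
\item Slavnov's normed cones~\cite{Slavnov} and Geoffroy's convex quasi-Borel
  spaces~\cite{Geoffroy} need no countable basis, and an involutive negation
  is built into the definition of their objects;
\item measurable cones~\cite{EPT,Ehrhard20} and the integrable cones of
  Ehrhard and Geoffroy~\cite{EG} extend PCSs and represent the real line by
  its cone $M$ of finite measures, but come with no prescribed duality.
\end{itemize}

\paragraph{Main motivation.}
The category $\IC$ of integrable cones depends on a category $\Ar$ of
measurable spaces, those over which one integrates. The main theorem
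of~\cite{EG} says that, if $\Ar$ is small, then $\IC$ is a model of
intuitionistic Linear Logic, with a stable and an analytic exponential. Since
then Geoffroy, Tasson and Walch~\cite{GTW} have shown that the analytic
exponential is the free one and extends that of PCSs, and
Crubill\'e~\cite{Crubille} has used the model to relate free exponentials to
de~Finetti's theorem. The theorem still has two limitations: $\Ar$ is small,
and the logic is intuitionistic. We remove the first one and prove that the
second one cannot be removed.

\paragraph{All measurable spaces.}
Smallness is described in~\cite{EG} as essential for the special adjoint
functor theorem. Theorem~\ref{th:large} shows that it is not needed. One can
therefore integrate over all measurable spaces, and then the whole category of
substochastic kernels embeds fully in $\IC$. No small $\Ar$ has this property.
We also show that the Scott continuity of linear morphisms follows from their
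measurability. This refutes a conjecture of~\cite[\S4.1]{EG} on algebras of
the subprobability monad.

\paragraph{Types and duality.}
It is conjectured in~\cite{EG} that $\IC$ has no $*$-autonomous structure. We
confirm this in Theorem~\ref{th:op} with a cone built from James's Banach
space. Such an example leaves the main question open, since one could hope to
discard it and keep only the cones which interpret types. Over countable
data-types this works, because these cones are PCSs. Over the real line it
does not. Let
\[
  K=M\lol M,\qquad A=K\lol K\lol M,\qquad
  U=\underbrace{A\lol\cdots\lol A}_{16}\lol 1 .
\]
Our main result (Theorem~\ref{th:universal}) is that \emph{the cone over every
metrizable compact convex set is a retract of $U$}. The order of $U$ is three,
and at lower orders only simplices occur (Theorem~\ref{th:lattice}). As a
consequence neither $U$ nor the type $((M\ana M)\ana M)\ana M$ of analytic
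functionals is reflexive, and no classical model can be cut out of $\IC$ if it
is to contain $1$ and $M$ and keep the same function spaces
(Theorem~\ref{th:nogo}).

\paragraph{Observables and checks.}
The proof has three steps. In Section~\ref{sec:bilinear} we build elements of
$A$ which detect whether a function is locally constant in a given direction.
In Section~\ref{sec:observables} we use them to store countably many values in
an element of $U$, in such a way that prescribed sets of values cannot be read
together. In Section~\ref{sec:universal} we impose arbitrary linear equations
on the expectations of these values by means of random checks.

Several ideas come from other fields. Consistent families of distributions on
compatible observables, and their representation by signed measures, are
studied by Abramsky and Brandenburger~\cite{AB}. Shultz~\cite{Shultz} showed
that systems of additivity equations describe all compact convex sets. Our
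third step is modeled on Kilian's proof that oblivious transfer suffices for
secure computation~\cite{Kilian}, and uses the shuffled truth tables of
zero-knowledge proofs~\cite{BCC}. The proof of automatic continuity adapts an
argument of Christensen~\cite{Christensen}.

\tableofcontents

\section{Preliminaries}

\subsection{Notations and measure theory}
We set $[d]=\{1,\dots,d\}$ and write $\one_E$ or $\one[\cdots]$ for
indicators. Measures are finite, and nonnegative unless called signed. On a
compact group or a coset, \emph{uniform} refers to the Haar probability. We
use four standard facts.
\begin{itemize}
\item[(M1)] A nonnegative function of $n$ Borel subsets of standard Borel
  spaces which is a measure in each argument is the restriction to rectangles
  of a unique measure (\cite[Theorem~2.1.10]{BCR} and induction on $n$).
\item[(M2)] If $k'\leq k$ are bounded kernels from $\RR$ to $\RR$, then
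  $k'(x,dy)=f(x,y)k(x,dy)$ for a Borel $f:\RR^2\to[0,1]$
  \cite[Theorem~1.28]{Kallenberg}. We write $k'=fk$.
\item[(M3)] A Borel function $2^\NN\to\RR$ which is invariant under finite
  changes is constant on a comeager set~\cite[8.47]{Kechris}.
\item[(M4)] Let $\nu_1,\dots,\nu_d$ be probability measures and let $R$ have
  measure $\epsilon$ for their product. Draw $\xi^{l,0},\xi^{l,1}$ from
  $\nu_l$, all independently. With probability at least $\epsilon^{2^d}$, the
  $2^d$ points $(\xi^{1,e_1},\dots,\xi^{d,e_d})$ all belong to $R$. This is
  $d$ applications of the Cauchy--Schwarz inequality, as in~\cite{BNS}.
\end{itemize}

\subsection{Integrable cones}
We recall what we need from~\cite{EG}. Let $\Ar$ be a full subcategory of
nonempty measurable spaces, closed under binary products and containing the
one-point space $0$.

A \emph{cone} is a cancellative $\Rp$-semimodule with a monotone norm, whose
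unit ball has lubs of increasing sequences; here $x\leq y$ means that $y=x+z$
for some $z$. A \emph{measurable cone} $B$ has, for each $Y\in\Ar$, a set
$\cM_Y$ of \emph{tests} $m:Y\times B\to\Rp$. Tests are measurable in the first
argument, and linear, $\omega$-continuous and of norm at most $1$ in the
second one. They are stable under reindexing, and $\cM_0$ separates points and
determines the norm. A \emph{path} is a bounded $\gamma:X\to B$, with
$X\in\Ar$, such that $(s,r)\mapsto m(s,\gamma(r))$ is measurable for each test
$m$. The cone is \emph{integrable} if for each path $\gamma$ and measure $\mu$
there is an element $\int\gamma\,d\mu$ such that
$m(\int\gamma\,d\mu)=\int m\circ\gamma\,d\mu$ for all $m\in\cM_0$.

The integrable cone $B\lol C$ consists of the linear $\omega$-continuous maps
which preserve paths and integrals, and $\IC(B,C)$ is its unit ball. Its
order, lubs and integrals are pointwise. A bounded $\eta:X\to(B\lol C)$ is a
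path iff $(r,s)\mapsto\eta(r)(\beta(s))$ is a path for each path $\beta$ of
$B$. The unit is $1=\Rp$. The paths of the cone $\FM(Y)$ of measures on $Y$
are the bounded kernels. For $X\in\Ar$, the cone $\FM(X)\lol\FM(Y)$ is the
cone of bounded kernels from $X$ to $Y$, and its paths are the bounded jointly
measurable families~\cite[\S6]{EG}.

We say that $C$ is a \emph{retract} of $B$ if the identity of $C$ factors
through $B$ in $\IC$. It is a \emph{bounded retract} if the two maps are
allowed to have arbitrary norms. We set $B^\perp=B\lol1$ and call $B$
\emph{reflexive} if the canonical map $B\to B^{\perp\perp}$ is surjective. By
naturality of this map, bounded retracts of reflexive cones are reflexive.

\section{Cones over arbitrary measurable spaces}

\subsection{Removing the smallness assumption}
Smallness refers to a fixed universe, which contains the underlying sets of
cones and of measurable spaces. When $\Ar$ is large, a cone can carry a large
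collection of measurability structures. We show that only a small set of them
can be told apart.

\begin{definition}
Let $P$ be a set and $X\in\Ar$. The \emph{profile} of $\gamma:X\to P$ is the
set of all subsets $\{(h(r),\gamma(r))\mid r\in X\}$ of $2^\NN\times P$, where
$h$ ranges over the measurable maps $X\to2^\NN$.
\end{definition}

\begin{lemma}\label{lem:profile}
Let $B$ be a measurable cone and let $\gamma:X\to B$ and $\gamma':X'\to B$
have the same profile. If $\gamma$ is a path, so is $\gamma'$.
\end{lemma}
\begin{proof}
The two functions have the same range, so $\gamma'$ is bounded. Let
$m\in\cM_Y$. The function $m(s,\gamma(r))$ is measurable for the
$\sigma$-algebra generated by countably many rectangles $D_n\times E_n$. Put
$h=(\one_{E_n})_{n\in\NN}$. By the Doob--Dynkin lemma,
$m(s,\gamma(r))=\Phi(s,h(r))$ for a measurable $\Phi$ on $Y\times2^\NN$.
Choose a measurable $h'$ such that $(h',\gamma')$ has the same range as
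$(h,\gamma)$. Then $m(s,\gamma'(r'))=\Phi(s,h'(r'))$ is measurable.
\end{proof}

\begin{theorem}\label{th:large}
Whether or not $\Ar$ is small, $\IC$ is a complete and cocomplete symmetric
monoidal closed category, and a Seely category for both the stable and the
analytic exponential. The substochastic kernels between objects of $\Ar$ form
a full subcategory, and $\FM(X\times Y)\simeq\FM(X)\otimes\FM(Y)$ for
$X,Y\in\Ar$.
\end{theorem}
\begin{proof}
The only use of smallness in~\cite{EG} is in the proof that $\IC$ is
well-powered, as noted in~\cite[\S4.3]{EG}. Indeed hom-sets are sets of
functions, and the tests of limits and of function spaces are defined
separately for each $Y\in\Ar$. The colimits, the tensor and the exponentials
are then given by the special adjoint functor theorem, which needs
completeness, local smallness, the coseparator $1$ and well-poweredness. So it
suffices to prove this last property.

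As shown there, each subobject of $C$ is isomorphic to the inclusion of a
subset $P\subseteq C$ carrying some structure of integrable cone. The subsets,
algebraic operations and norms form a small set. Once they are fixed, record
the set $\cM_0\subseteq\Rp^P$ and the set of profiles of paths. These data
range over a small set depending only on $P$. Two structures with the same
data have the same paths by Lemma~\ref{lem:profile}, and the same integrals
because they have the same $\cM_0$. So they define the same subobject.
\end{proof}

\begin{remark}
We can now take all nonempty measurable spaces for $\Ar$, and then every
morphism $\FM(X)\to\FM(Y)$ is a kernel. This fails for every small $\Ar$. Let
$\kappa$ be an infinite cardinal bounding the sizes of the objects of $\Ar$.
Equip a set $X$ of size $>\kappa$ with the $\sigma$-algebra generated by its
subsets of size $\leq\kappa$, and put
$c(\mu)=\min\{\mu(X\setminus E)\mid |E|\leq\kappa\}$. Any $\kappa$ measures
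have a common minimizing set $E$, so $c$ is a morphism $\FM(X)\to1$. It is
nonzero and vanishes on all Dirac measures, so it is not given by a kernel.
\end{remark}

\subsection{Automatic continuity}
\emph{From now on we assume that $\RR\in\Ar$}; the category $\Ar$ may be small
or large. Every nonempty standard Borel space is a measurable retract of
$\RR$, so we can use it as a domain for paths and integrals. The next lemma
spares us all later verifications of $\omega$-continuity.

\begin{lemma}\label{lem:auto}
A linear map $f:B\to C$ which preserves paths is $\omega$-continuous.
\end{lemma}
\begin{proof}
We must show that $f(\sum_nx_n)=\sum_nf(x_n)$ for each bounded series. The
function $\gamma(E)=\sum_{n\in E}x_n$ is a path $2^\NN\to B$. Let $m\in\cM_0$
be a test of $C$ and put
\[
  \nu(E)=m(f(\gamma(E)))-\sum_{n\in E}m(f(x_n)).
\]
Then $\nu$ is Borel, finitely additive and zero on finite sets. By~(M3) it has
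a constant value $c$ on a comeager set. For $k=2,3$, the maps
$[k]^\NN\to2^\NN$ which extract one color class are continuous and open. So
$\NN$ has a partition into $k$ members of this comeager set. Hence
$2c=\nu(\NN)=3c$ and $\nu(\NN)=0$. We conclude because tests separate points.
\end{proof}

\begin{remark}
For $\Ar=\{0,\RR\}$, unit balls of integrable cones are algebras of the
subprobability monad on quasi-Borel spaces. It is conjectured
in~\cite[\S4.1]{EG} that some algebra morphisms do not come from $\IC$. In
fact they all do. An algebra morphism preserves paths and their integrals
against subprobability measures. In particular it preserves finite subconvex
combinations, so it extends to a linear map, and Lemma~\ref{lem:auto} applies.
\end{remark}

\section{Linear types and compact convex sets}

The \emph{linear types} are the cones built from $1$ and $M=\FM(\RR)$ by
$\lol$. The types $1$ and $M$ have order $0$, and the order of $B\lol C$ is
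$\max(\operatorname{ord}B+1,\operatorname{ord}C)$. We keep the notations
$K=M\lol M$ and $A=K\lol K\lol M$. We write $U_d$ for the cone
$A\lol\cdots\lol A\lol1$ of $d$-linear forms on $A$, and $U=U_{16}$.

\subsection{The cone over a compact convex set}\label{sec:CQ}
Let $Q$ be a nonempty metrizable compact convex subset of a locally convex
space. Let $\operatorname{Aff}(Q)$ be the separable Banach space of continuous
affine functions on $Q$.

\begin{definition}
The cone $\Cone(Q)$ consists of the positive linear forms $p$ on
$\operatorname{Aff}(Q)$, that is, of the nonnegative multiples of evaluations
at points of $Q$. Its norm is $\|p\|=p(\one_Q)$. Its tests are the maps
$(s,p)\mapsto p(v)$ for $0\leq v\leq\one_Q$.
\end{definition}

This cone is integrable, with lubs and integrals computed pointwise. For
instance, if $Q$ is the set of $n\times n$ density matrices, then $\Cone(Q)$
is the cone of positive semidefinite matrices.

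Fix a countable dense $\mathbb Q$-subspace of $\operatorname{Aff}(Q)$
containing $\one_Q$, and let $V$ be the set of its elements between $0$ and
$\one_Q$. Suppose that $p:V\to\Rp$ satisfies
\begin{equation}\label{eq:additive}
  p(a)+p(b)=p(a+b)\qquad\text{whenever }a,b,a+b\in V.
\end{equation}
Then $p$ extends to a positive $\mathbb Q$-linear form on the subspace, with
$|p(v)|\leq p(\one_Q)\|v\|$, and hence to a unique element of $\Cone(Q)$. So
$\Cone(Q)$ is the set of nonnegative solutions of~\eqref{eq:additive}. Its
paths are the bounded functions with measurable coordinates, and its integrals
are computed coordinatewise.

\subsection{Types of order two}
Recall that $Q$ is a \emph{Choquet simplex} if $\Cone(Q)$ has binary meets. A
square is not a simplex.

\begin{theorem}\label{th:lattice}
Each linear type of order at most $2$ has binary meets. If $\Cone(Q)$ is a
bounded retract of such a type, then $Q$ is a Choquet simplex.
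\end{theorem}
\begin{proof}
Meets pass to bounded retracts: if $\rho\iota=\mathrm{Id}$, then
$\rho(\iota x\wedge\iota y)$ is the meet of $x$ and $y$. A type of order at
most $1$ is a cone of kernels between standard Borel spaces, hence a retract
of $K$. So it suffices to consider $B=K\lol\cdots\lol K\lol M$, with $n$
arguments.

Let $\theta\in B$ and $\vec k\in K^n$. By~(M1) there is a unique measure
$\bar\theta(\vec k)$ on $(\RR^2)^n\times\RR$ such that
\[
  \bar\theta(\vec k)(E_1\times\dots\times E_n\times E)
  =\theta(\one_{E_1}k_1,\dots,\one_{E_n}k_n)(E).
\]
By the $\pi$-$\lambda$ theorem, $\bar\theta$ is multilinear and preserves
paths and integrals. Moreover, replacing $k_j$ by $fk_j$ multiplies
$\bar\theta(\vec k)$ by $f$ composed with the $j$th projection.

Given $\theta,\theta'\in B$, put
$\nu(\vec k)=\bar\theta(\vec k)\wedge\bar\theta'(\vec k)$. The meet of two
measures is computed by an infimum over a countable generating algebra, so
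$\nu$ preserves paths. Suppose that $k_j=\int k^r\mu(dr)$, and write
$\vec k^{\,r}$ for $\vec k$ with $k^r$ in place of $k_j$. Let $D$ be a Hahn
set for $(\bar\theta-\bar\theta')(\vec k)$: this signed measure is nonnegative
on $D$ and nonpositive outside $D$. For each measurable $N$, the kernel
$\int_Nk^r\mu(dr)$ has the form $fk_j$ by~(M2). So $D$ is also a Hahn set for
$\int_N(\bar\theta-\bar\theta')(\vec k^{\,r})\mu(dr)$. As $N$ is arbitrary and
the Borel $\sigma$-algebra is countably generated, $D$ is a Hahn set for
$(\bar\theta-\bar\theta')(\vec k^{\,r})$ for almost all $r$. Thus
$\nu=\one_D\bar\theta'+(1-\one_D)\bar\theta$ at $\vec k$ and at almost all
$\vec k^{\,r}$. Hence $\nu$ preserves integrals in each argument, and in
particular it is multilinear.

The last marginal of $\nu$ is therefore an element of $B$ below $\theta$ and
$\theta'$. It is the greatest one, since $\theta''\leq\theta,\theta'$ implies
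$\bar\theta''\leq\bar\theta,\bar\theta'$.
\end{proof}

\section{Bilinear maps on kernels}\label{sec:bilinear}

Our starting point is the inequality
\[
  \sum_y\int_0^1k(x,\{y\})k'(x,\{y\})\,dx
  \leq\int_0^1\sum_yk(x,\{y\})k'(x,\{y\})\,dx .
\]
If $k=k'$ is the Dirac kernel of a function $g$, the right-hand side is $1$.
The left-hand side is $1$ when $g$ is constant and $0$ when $g$ is injective.
We use this to attach one bit to each of countably many directions.

Let $\Gamma$ be the ring of $2$-adic integers, a compact integral domain whose
Haar measure has no atoms. Let $I$ be a countably infinite set and let $W$ be
a nonempty standard Borel space, to be chosen later. The spaces
$\sX=\Gamma^I\times W$ and $\sY=\Gamma^I$ are Borel isomorphic to $\RR$. So we
can identify $K$ with the cone of bounded kernels from $\sX$ to $\sY$, and $A$
with $K\lol K\lol\FM(\sX)$. We write $\xi_i\in\Gamma$ for the coordinate of
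index $i\in I$ of $\xi\in\sX$. An element $\theta\in A$ is \emph{local} if
\[
  \theta(\one_Ek,k')=\theta(k,\one_Ek')=\one_E\,\theta(k,k')
  \qquad\text{for all Borel }E\subseteq\sX .
\]

\subsection{Reading bits}
\begin{definition}
A \emph{leaf} over a finite set $S\subseteq I$ is a Borel map
$\ell:\Gamma^S\to\sX$ such that $\ell(t)_i=t_i$ for $i\in S$, and $\ell(t)_i$
does not depend on $t$ for $i\in I\setminus S$. For $k\in K$, define
$\chi^k(t,y)\in\{0,1\}^S$ by
\[
  \chi^k_i(t,y)=0\iff\int_\Gamma k(\ell(t[i:=s]),\{y\})\,ds>0 .
\]
For $\sigma\in\{0,1\}^S$, put
\[
  \theta_{\ell,\sigma}(k,k')(E)=\int_{\ell^{-1}(E)}\sum_{y\in\sY}
  \one[\chi^k(t,y)=\sigma]\,k(\ell(t),\{y\})\,k'(\ell(t),\{y\})\,dt .
\]
\end{definition}

\begin{lemma}\label{lem:leaf}
Each $\theta_{\ell,\sigma}$ is a local element of the unit ball of $A$, and a
Borel family of leaves gives a path. Let $i\in S$, and let $\ell_s$ be the
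leaf over $S\setminus\{i\}$ obtained by fixing $t_i=s$. Then, for
$\sigma\in\{0,1\}^{S\setminus\{i\}}$,
\begin{equation}\label{eq:marginal}
  \theta_{\ell,(\sigma,0)}+\theta_{\ell,(\sigma,1)}
  =\int_\Gamma\theta_{\ell_s,\sigma}\,ds .
\end{equation}
\end{lemma}
\begin{proof}
The diagonal of $\sY$ is Borel, so $(r,\xi,y)\mapsto k^r(\xi,\{y\})$ is
measurable for each path $(k^r)$ of $K$. The sum over $y$ is the integral of
the measurable function $\one[\chi^k=\sigma]\,k(\ell(t),\{y\})\leq\|k\|$
against $k'(\ell(t),dy)$. This gives the bound on the norm and joint
measurability in $(\ell,k,k')$. It also gives linearity, integral preservation
and locality in $k'$.

For the same properties in $k$, it suffices to show that
$\theta_{\ell,\sigma}$ is symmetric. Fix $i\in S$ and the coordinates of $t$
other than $t_i$. The points $y$ such that $\chi_i^k(t,y)=0$ are the atoms of
a finite measure, so they form a countable set. If such a $y$ has
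$\chi_i^{k'}(t,y)=1$, then $k'(\ell(t),\{y\})=0$ for almost all $t_i$. The
same holds with $k$ and $k'$ exchanged. So the pairs $(t,y)$ where
$\chi^k\neq\chi^{k'}$ contribute nothing to the integral, and we can replace
$\chi^k$ by $\chi^{k'}$.

Finally, for $j\neq i$, the value of $\chi_j^k(t,y)$ is the same in $\ell$ and
in $\ell_{t_i}$. So~\eqref{eq:marginal} is Fubini's theorem.
\end{proof}

\subsection{Writing bits}
\begin{lemma}\label{lem:write}
There is a path $(a_u)_{u\in\{0,1\}^I}$ in the unit ball of $A\lol\FM(\sX)$
with the following properties.
\begin{enumerate}
\item For each leaf $\ell$ over $S$,
  $a_u(\theta_{\ell,\sigma})=\one[u|_S=\sigma]\;\ell_*(dt)$.
\item For each $\theta\in A$ there is a measure $\mu_\theta$ of mass at most
  $\|\theta\|$ such that $a_u(\theta)\leq\mu_\theta$ for all $u$.
\item For all $\theta\in A$, $i\in I$ and $c\in\Gamma$, the restriction of
  $a_u(\theta)$ to $\{\xi\mid\xi_i=c\}$ does not depend on $u_i$.
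\end{enumerate}
\end{lemma}
\begin{proof}
Take finer and finer finite partitions $\Pi_n$ of $\sX$ which generate its
Borel $\sigma$-algebra. The measures
$\sum_{E\in\Pi_n}\one_E\,\theta(\one_Ek,\one_Ek')$ decrease with $n$ and are
below $\theta(k,k')$. Let $\Delta\theta(k,k')$ be their limit. By dominated
convergence, $\Delta$ is a morphism $A\to A$. It fixes the local elements.
Moreover $\Delta\theta$ is local: the required equations hold for finite
unions of cells, and their members are $\sigma$-additive in $E$.

For a Borel $g:\sX\to\sY$ with Dirac kernel $\delta_g$, put
$\langle\theta,g\rangle=\Delta\theta(\delta_g,\delta_g)$. By locality, the
restriction of this measure to $E$ depends only on $g|_E$. Define
\[
  g_{u,\omega}(\xi)=(\omega_i+u_i\xi_i)_{i\in I},\qquad
  a_u(\theta)=\int_{\sY}\langle\theta,g_{u,\omega}\rangle\,d\omega .
\]
As $(u,\omega)\mapsto\delta_{g_{u,\omega}}$ is a path of $K$, this is a path
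of morphisms.

(1) As a function of $t_i$, the point $g_{u,\omega}(\ell(t))$ is constant if
$u_i=0$ and injective if $u_i=1$. So $\chi(t,g_{u,\omega}(\ell(t)))=u|_S$ for
the kernel $\delta_{g_{u,\omega}}$.

(2) Gluing two functions along a Hahn set shows that the measures
$\langle\theta,g\rangle$ form a directed family. Their masses are at most
$\|\theta\|$, and we take for $\mu_\theta$ their supremum.

(3) If $u$ and $u'$ differ only at $i$, then $g_{u,\omega}=g_{u',\omega'}$ on
$\{\xi_i=c\}$, where $\omega'$ is obtained by adding $(u_i-u'_i)c$ to
$\omega_i$. This translation preserves $d\omega$.
\end{proof}

\section{Incompatible observables}\label{sec:observables}

By Lemma~\ref{lem:write}(3), the bit $u_i$ can be read only where the $i$th
marginal of $\mu_\theta$ has no atom. With $d$ independent arguments
$\theta_1,\dots,\theta_d$, a polynomial equation can force some of these
marginals to have atoms. This makes chosen sets of bits impossible to read
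together.

Fix $d\geq2$ and a countably infinite set $I$ of \emph{observables}. Each
$i\in I$ has a finite nonempty set $\Sigma_i$ of values, and we put
$\Sigma_S=\prod_{i\in S}\Sigma_i$. Fix a set $\cH\subseteq I^d$ of
\emph{conflicts}. A set $S\subseteq I$ is \emph{admissible} if
$S^d\cap\cH=\emptyset$.

\begin{proposition}\label{prop:obs}
There are a path $(F_z)_{z\in\Sigma_I}$ in $U_d$ and, for each finite
admissible $S$, a morphism $q_S:U_d\to\FM(\Sigma_S)$, with the following
properties.
\begin{enumerate}
\item Each form $F\mapsto q_S(F)(\{\sigma\})$ is a finite sum of expectations
  $\EE\,F(\vec\theta)$, for random tuples $\vec\theta$ in the unit ball of
  $A$.
\item If $S'\subseteq S$, then $q_{S'}(F)$ is the marginal of $q_S(F)$.
  Moreover $q_S(F_z)$ is the Dirac measure at $z|_S$.
\item For each $\vec\theta\in A^d$ there are a measure space $(R,\mu)$ of mass
  at most $\prod_l\|\theta_l\|$, a kernel $z\mapsto\Psi_z\leq\mu$ and
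  measurable sets $R_i\subseteq R$, for $i\in I$, such that:
  \begin{itemize}
  \item $F_z(\vec\theta)=\Psi_z(R)$;
  \item the restriction of $\Psi_z$ to $R\setminus R_i$ does not depend on
    $z_i$;
  \item $S(\xi)=\{i\mid\xi\in R_i\}$ is admissible for $\mu$-almost all $\xi$.
  \end{itemize}
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to treat the case $\Sigma_i=\{0,1\}$. In general, write $\Sigma_i$
as a retract of $\{0,1\}^{n_i}$ and replace $i$ by $n_i\geq1$ binary
observables. Take as conflicts all tuples lying above a conflict. Then push
the measures $q$ forward along the retractions, and take for $R_i$ the union
of the sets attached to the bits of $i$.

\smallskip\noindent\emph{The set $R$.}
Let $\cP$ be the compact group of $\Gamma$-linear combinations of the
monomials $\tau_J=\prod_{j\in J}\tau_j$, for $J\subseteq[d]$. Let
$\cP_l\subseteq\cP$ be spanned by the $\tau_J$ with $J\cup\{l\}\neq[d]$. We
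take $W=\cP^{\cH}$. For $\xi=(\xi^1,\dots,\xi^d)\in\sX^d$, write
$\alpha_h^l\in\cP$ for the component of index $h\in\cH$ of $\xi^l$. Let
$R\subseteq\sX^d$ be the closed set where, for each $h\in\cH$, we have
$\alpha_h^l\in\cP_l$ for all $l$ and
\begin{equation}\label{eq:R}
  \sum_{l=1}^d\alpha^l_h(\xi^1_{h_1},\dots,\xi^d_{h_d})
  =\prod_{l=1}^d\xi^l_{h_l}.
\end{equation}

\smallskip\noindent\emph{The forms $F_z$ and property~(3).}
Let $u^1,\dots,u^d\in\{0,1\}^I$ be uniform subject to
$u^1\oplus\dots\oplus u^d=z$, where $\oplus$ is addition modulo $2$. Put
\[
  \Psi_z=\EE\,\bigl(a_{u^1}(\theta_1)\times\dots\times
  a_{u^d}(\theta_d)\bigr)\big|_R,\qquad
  \mu=(\mu_{\theta_1}\times\dots\times\mu_{\theta_d})|_R,\qquad
  F_z(\vec\theta)=\Psi_z(R).
\]
Then $(F_z)$ is a path of $U_d$ by Fubini's theorem, and $\Psi_z\leq\mu$. Let
$D_i^l\subseteq\sX$ be the set of points whose $i$th coordinate is not an atom
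of the $i$th marginal of $\mu_{\theta_l}$. Put $R_i=R\cap\prod_lD_i^l$.

A measure has countably many atoms. So, by Lemma~\ref{lem:write}(3), flipping
$u^l_i$ does not change the product of the $a_{u^j}(\theta_j)$ on the set
$\{\xi\mid\xi^l\notin D_i^l\}$. It does flip $z_i$. Hence $\Psi_z$ does not
depend on $z_i$ on any of these $d$ sets, and they cover $R\setminus R_i$.

Suppose that a conflict $h$ belongs to $S(\xi)^d$ on a set of positive
measure. Apply~(M4) to the normalized restrictions of the $\mu_{\theta_l}$ to
the $D^l_{h_l}$. The $h_l$th marginal of the $l$th restriction has no atom. So
we obtain points $\xi^{l,0},\xi^{l,1}$ with
$\xi^{l,0}_{h_l}\neq\xi^{l,1}_{h_l}$, all of whose $2^d$ combinations are in
$R$. Take the alternating sum of~\eqref{eq:R} over these combinations. The
term of $\alpha^l_h$ with monomial $\tau_J$ depends only on the $\xi^j$ with
$j\in J\cup\{l\}\neq[d]$, so its alternating sum is zero. We get
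$0=\prod_l(\xi^{l,1}_{h_l}-\xi^{l,0}_{h_l})$, which is impossible in an
integral domain. As $\cH$ is countable, this proves~(3).

\smallskip\noindent\emph{Random leaves.}
Let $S$ be finite and admissible. For each $h\in\cH$ choose $m=m(h)$ with
$h_m\notin S$. Draw independent uniform $\xi_i^l\in\Gamma$, for $i\notin S$
and $l\in[d]$. Then, independently for each $h$, draw
$(\beta_h^1,\dots,\beta_h^d)$ uniformly from the nonempty coset
\begin{equation}\label{eq:coset}
  \Bigl\{\beta\in\prod_l\cP_l\;\Big|\;
  \sum_l\beta^l=\xi^m_{h_m}\tau_{[d]\setminus\{m\}}\Bigr\}.
\end{equation}
Define a leaf $\ell^l$ over $S$ as follows. The point $\ell^l(t)$ has
coordinates $\xi^l_i=t_i$ for $i\in S$, the drawn coordinates $\xi^l_i$ for
$i\notin S$, and components $\alpha_h^l=\beta_h^l[\tau_l:=\xi^l_{h_l}]$.
By~\eqref{eq:coset}, the product of the ranges of $\ell^1,\dots,\ell^d$ is
contained in $R$.

The law of these leaves does not depend on the choice of the $m(h)$. Indeed,
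let $m\neq m'$ be two possible choices for $h$. Put $b=\xi^m_{h_m}$,
$b'=\xi^{m'}_{h_{m'}}$ and $\tau=\tau_{[d]\setminus\{m,m'\}}$. Add
$b'(\tau_m-b)\tau\in\cP_m$ to $\beta^m$, and add
$b(b'-\tau_{m'})\tau\in\cP_{m'}$ to $\beta^{m'}$. This translation changes the
sum from $b\tau_{m'}\tau$ to $b'\tau_m\tau$, so it maps the coset for $m$ onto
the coset for $m'$. It does not change the leaves, since we substitute $b$ for
$\tau_m$ in $\beta^m$ and $b'$ for $\tau_{m'}$ in $\beta^{m'}$.

\smallskip\noindent\emph{The maps $q_S$ and properties~(1) and~(2).}
Put
\[
  q_S(F)(\{\sigma\})=\sum_{\sigma^1\oplus\dots\oplus\sigma^d=\sigma}
  \EE\,F(\theta_{\ell^1,\sigma^1},\dots,\theta_{\ell^d,\sigma^d}),
\]
so that~(1) holds. Summing over $\sigma_i$ removes the constraint on
$\sigma_i^1,\dots,\sigma_i^d$. By~\eqref{eq:marginal}, and because $F$
preserves integrals, this amounts to fixing the $i$th coordinate of each leaf
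at an independent uniform value. The resulting leaves are the random leaves
for $S\setminus\{i\}$, built with the same $m(h)$. Hence the marginal of
$q_S(F)$ is $q_{S\setminus\{i\}}(F)$. In particular the mass of $q_S(F)$ is
that of $q_\emptyset(F)$, which is at most $\|F\|$, so $q_S$ is a morphism.

Since the product of the leaves lies in $R$, Lemma~\ref{lem:write}(1) shows
that $F_z(\theta_{\ell^1,\sigma^1},\dots,\theta_{\ell^d,\sigma^d})$ is the
probability that $u^l|_S=\sigma^l$ for all $l$. So
$q_S(F_z)(\{\sigma\})=\one[z|_S=\sigma]$.
\end{proof}

\section{A universal type}\label{sec:universal}

We fix $Q$ and $V$ as in Section~\ref{sec:CQ}. We shall store $p\in\Cone(Q)$
as the expectations of Boolean variables. To decode an arbitrary $F\in U$ we
need checks which enforce~\eqref{eq:additive}. To encode $p$ linearly we need
these checks to reveal nothing about the variables.

\subsection{Clauses and checks}
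The \emph{variables} are the pairs $w=(v,n)\in V\times\NN$. We identify an
assignment $Z$ of bits to the variables with the set $\{w\mid Z_w=1\}$. List
the pairs $(a,b)$ with $a,b,a+b\in V$ as a sequence $(a_n,b_n)_{n\in\NN}$ in
which each pair occurs infinitely often. The \emph{clauses} are the following
equations between integers:
\[
  Z_{v,n}=Z_{v,n+1}
  \qquad\text{and}\qquad
  Z_{a_n,9n}+Z_{b_n,9n+3}=Z_{a_n+b_n,9n+6}.
\]
We also regard a clause as the set of its variables. The zero assignment
satisfies all clauses. Each variable is in at most three clauses, and two
clauses share at most one variable. A set of variables any two of which lie in
a common clause is contained in a clause. Indeed, the indices of two such
variables differ by $1$, $3$ or $6$. So three of them can only be linked by
clauses of the second kind, and these clauses are pairwise disjoint.

The set $I$ consists of the following observables.
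\begin{itemize}
\item Each variable has four binary \emph{shares}. An assignment $s$ of the
  shares \emph{decodes} to the assignment $Z$ where $Z_w$ is the parity of the
  shares of $w$. For a clause $c$, let $N_c$ be the set of shares of its
  variables. Let $\Omega_c\subseteq\{0,1\}^{N_c}$ be the set of assignments
  whose decoding satisfies $c$, and let $n_c=|\Omega_c|$.
\item Each clause $c$ has a \emph{pointer} $\pi_c\in[n_c]$ and, for each
  $j\in N_c$, a \emph{column} $f_{c,j}\in\{0,1\}^{n_c}$. The columns form a
  table with $n_c$ rows.
\end{itemize}
We write $I_c$ for the finite set of shares, pointer and columns of $c$. The
clause $c$ has at most $13$ \emph{checks}. The table check reads all the
columns, and accepts if each row is in $\Omega_c$. For $j\in N_c$, the $j$th
check reads $\pi_c$, $f_{c,j}$ and the share $j$, and accepts if
$f_{c,j}(\pi_c)=s_j$. If all the checks of $c$ accept, then the decoded
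assignment satisfies $c$.

\begin{definition}
A set $S\subseteq I$ \emph{opens} $c$ if it contains $\pi_c$ and two columns
of $c$. It \emph{sees} a share $j$ if it contains $j$, or contains $\pi_c$ and
$f_{c,j}$ for some $c$. Let $O(S)$ be the set of variables which belong to a
clause opened by $S$, or whose four shares are seen by $S$. The conflicts are
the $h\in I^{16}$ such that $O(\{h_1,\dots,h_{16}\})$ is contained in no
clause.
\end{definition}

\begin{lemma}\label{lem:adm}
A set $S$ is admissible iff $O(S)\subseteq c$ for some clause $c$, and then
$S$ opens no clause other than $c$. If $S$ consists of $I_c$ and of the
observables read by at most one check of each other clause, then $O(S)=c$.
\end{lemma}
\begin{proof}
The map $O$ is monotone, and at most $8$ elements of $S$ witness that
$w\in O(S)$. If $O(S)$ is contained in no clause, then two of its elements lie
in no common clause, and their witnesses give a conflict. This proves the
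equivalence. An opened clause is contained in $O(S)\subseteq c$, so it is $c$.
For the last statement, a single check opens nothing and sees at most one
share. So at most three shares of a variable outside $c$ are seen.
\end{proof}

Let $F_z$ and $q_S$ be given by Proposition~\ref{prop:obs} for these
conflicts, with $d=16$.

\subsection{The embedding}
For $s\in\Omega_c$, let $H_c(s)$ be the following law on the pointer and the
columns of $c$. The rows enumerate $\Omega_c$ in a uniformly random order, and
$\pi_c$ is the position of $s$. The law of the table does not depend on $s$,
nor does the law of $\pi_c$. Given $f_{c,j}$, the pointer is uniform among the
positions where $f_{c,j}$ has the value $s_j$. So the law of $(\pi_c,f_{c,j})$
has the form $(1-s_j)\nu_0+s_j\nu_1$, where $\nu_e$ is a probability measure
under which $f_{c,j}(\pi_c)=e$.

The set $\Omega_c$ contains all assignments decoding to zero, and these span
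$\RR^{N_c}$ affinely. Write each $s\in\{0,1\}^{N_c}\setminus\Omega_c$ as an
affine combination of elements of $\Omega_c$, and define $H_c(s)$ by the same
combination. This is a signed measure of mass $1$. The marginals described
above are affine in $s$, so their description remains valid for all
$s\in\{0,1\}^{N_c}$. There are only two kinds of clauses, so we can assume
that all $H_c(s)$ have total variation at most a constant $\Lambda\geq1$.

For a finite set $Z$ of variables, define a signed measure $P_Z$ on
$\Sigma_I$. The shares $s$ are uniform among those which decode to $Z$. Given
$s$, the other observables have the law $\prod_cH_c(s|_{N_c})$. Only the
clauses which meet $Z$ can contribute signed factors. So $P_Z$ is well
defined, with total variation at most $\Lambda^{3|Z|}$. We write $P_Z|_S$ for
its marginal on $\Sigma_S$.

\begin{lemma}\label{lem:zk}
Let $S$ be any subset of $I$. Then $P_Z|_S$ depends only on $Z\cap O(S)$. If
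$Z$ satisfies the clauses opened by $S$, then $P_Z|_S$ is a probability
measure, under which each check contained in $S$ accepts almost surely.
\end{lemma}
\begin{proof}
Fix the shares $s$. Suppose that $S$ does not open $c$. Then $S$ either omits
$\pi_c$ or contains at most one column of $c$. So the marginal of
$H_c(s|_{N_c})$ on $S$ is a probability measure, and it depends only on shares
seen by $S$. If $S$ opens $c$, this marginal depends only on shares of
variables in $O(S)$, and it is a probability measure when $Z$ satisfies $c$.

If $w\notin O(S)$, some share of $w$ is not seen. Flipping this share flips
$Z_w$ and does not change the conditional law of the observables in $S$. This
proves the first statement. The previous paragraph gives the positivity in the
second one. The checks accept almost surely by our description of the laws of
the table and of $(\pi_c,f_{c,j})$.
\end{proof}

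For $p\in\Cone(Q)$ and a clause $c$, define a measure $p^c$ of mass $\|p\|$ on
the assignments $Z\subseteq c$ which satisfy $c$. For $Z_{v,n}=Z_{v,n+1}$, it
gives mass $p(v)$ to $(1,1)$. For a clause attached to $(a,b)$, it gives mass
$p(a)$ to $(1,0,1)$ and $p(b)$ to $(0,1,1)$. In both cases the remaining mass
goes to the zero assignment. For $T\subseteq c$, put
$p[T]=p^c\{Z\mid T\subseteq Z\}$. This number is linear in $p$. It does not
depend on $c$, since $p[\emptyset]=\|p\|$, $p[\{(v,n)\}]=p(v)$, and a larger
$T$ determines $c$.

For a function $\phi$ on finite sets of variables, put
$\hat\phi_T=\sum_{Z\subseteq T}(-1)^{|T\setminus Z|}\phi_Z$. Sums over $T$
below range over the sets contained in some clause. If $\phi_Z$ depends only
on $Z\cap c$, then $\hat\phi_T=0$ unless $T\subseteq c$, and M\"obius
inversion gives
\begin{equation}\label{eq:moebius}
  \sum_Tp[T]\,\hat\phi_T=\sum_{Z\subseteq c}p^c(Z)\,\phi_Z .
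\end{equation}
Let $G_Z=\int F_z\,P_Z(dz)$, which is a difference of two elements of $U$, and
define
\[
  \iota(p)(\vec\theta)=\sum_Tp[T]\,\hat G_T(\vec\theta).
\]

\begin{lemma}\label{lem:iota}
This series converges absolutely and defines a morphism $\iota:\Cone(Q)\to U$.
If $S$ is finite and $O(S)\subseteq c$, then
$q_S(\iota(p))=\sum_{Z\subseteq c}p^c(Z)\,P_Z|_S$.
\end{lemma}
\begin{proof}
Fix $\vec\theta$ and use the notations of Proposition~\ref{prop:obs}(3). Let
$\psi_Z$ be a density of $\int\Psi_z\,P_Z(dz)$ with respect to $\mu$. Then
$G_Z(\vec\theta)=\int\psi_Z\,d\mu$ and $|\psi_Z|\leq\Lambda^{3|Z|}$. We claim
that, for almost all $\xi$:
\begin{itemize}
\item[(a)] $\psi_Z(\xi)$ depends only on $Z\cap O(S(\xi))$;
\item[(b)] $0\leq\psi_Z(\xi)\leq1$ if $Z$ satisfies the clauses opened by
  $S(\xi)$.
\end{itemize}
Fix a finite set $Z_0$ of variables. Let $J$ be the finite union of the $I_c$
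for the clauses $c$ which meet $Z_0$. Fix $J_0\subseteq J$, and put
\[
  R'=\{\xi\mid S(\xi)\cap J=J_0\},\qquad S'=J_0\cup(I\setminus J).
\]
On $R'$, the measure $\Psi_z$ does not depend on the finitely many $z_i$ with
$i\notin S'$. So the restriction of $\psi_Z$ to $R'$ is determined almost
everywhere by $P_Z|_{S'}$. It takes values in $[0,1]$ when this marginal is a
probability measure. For $\xi\in R'$, we have
$O(S')\cap Z_0=O(S(\xi))\cap Z_0$, and $S'$ and $S(\xi)$ open the same clauses
among those which meet $Z_0$. Each $Z\subseteq Z_0$ satisfies all the other
clauses. So Lemma~\ref{lem:zk}, applied to $S'$, gives (a) and (b) for
$Z\subseteq Z_0$, almost everywhere on $R'$. There are countably many pairs
$(Z_0,J_0)$, so the claim follows.

For almost all $\xi$ the set $S(\xi)$ is admissible. By Lemma~\ref{lem:adm},
$O(S(\xi))$ is then contained in a clause $c$, and no other clause is opened.
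By (a), (b) and~\eqref{eq:moebius},
\[
  \sum_T|\hat\psi_T(\xi)|\leq64\Lambda^9
  \qquad\text{and}\qquad
  0\leq\sum_Tp[T]\,\hat\psi_T(\xi)\leq\|p\| .
\]
Integrating against $\mu$, we get
\begin{equation}\label{eq:bounds}
  \sum_T|\hat G_T(\vec\theta)|\leq64\Lambda^9\prod_l\|\theta_l\|
  \qquad\text{and}\qquad
  0\leq\iota(p)(\vec\theta)\leq\|p\|\prod_l\|\theta_l\| .
\end{equation}
Each term $p[T]\hat G_T(\vec\theta)$ is multilinear in $(p,\vec\theta)$, is
measurable along paths, and preserves integrals in each argument. The sum has
the same properties, by the first bound and Fubini's theorem. With the second
bound and Lemma~\ref{lem:auto}, this shows that $\iota$ is a morphism.

Finally, Proposition~\ref{prop:obs}(2) gives $q_S(G_Z)=P_Z|_S$. By
Proposition~\ref{prop:obs}(1) and~\eqref{eq:bounds}, we can apply $q_S$ to the
series term by term. We conclude by Lemma~\ref{lem:zk}
and~\eqref{eq:moebius}.
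\end{proof}

\subsection{The retraction}
Let $F\in U$ be arbitrary. Choose one check for each clause, uniformly and
independently. For a finite set $D$ of clauses, let $\mathrm{Acc}_D$ be the
event that the checks chosen for $D$ all accept.

Consider an event which depends on $I_c$, for one clause $c$, and on the
observables read by the checks chosen for $D$. By Lemma~\ref{lem:adm}, these
observables form an admissible set $S$. We write $\Pr_F$ for the mass of the
event under $q_S(F)$, averaged over the choice of the checks. By
Proposition~\ref{prop:obs}(2), this mass is the same in each finite admissible
set which contains the observables involved in the event. For an event $E$ on
$\Sigma_{I_c}$, put
\[
  e_F(E)=\lim_D\;\Pr\nolimits_F(E\wedge\mathrm{Acc}_D),
\]
a decreasing limit along a fixed increasing sequence of finite sets $D$ which
exhausts the clauses. Then $e_F$ is a measure of mass at most $\|F\|$ on each
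$\Sigma_{I_c}$, and these measures agree on common observables. Let
$\mathrm{Bad}_c$ be the event that the decoded assignment violates $c$.

\begin{lemma}\label{lem:sound}
$\sum_ce_F(\mathrm{Bad}_c)\leq13\,\|F\|$.
\end{lemma}
\begin{proof}
Let $c\in D$. On $\mathrm{Bad}_c$, at least one check of $c$ rejects. The
choice of the check for $c$ is independent of the other choices, and all the
checks of $c$ read within $I_c$. Therefore
\[
  e_F(\mathrm{Bad}_c)
  \leq\Pr\nolimits_F(\mathrm{Bad}_c\wedge\mathrm{Acc}_{D\setminus\{c\}})
  \leq13\Pr\nolimits_F(\neg\mathrm{Acc}_{\{c\}}\wedge
  \mathrm{Acc}_{D\setminus\{c\}}).
\]
For a fixed choice of the checks, the events on the right, for $c\in D$, are
disjoint. They all depend on one admissible set, that of the observables read
by the chosen checks. So their masses add up to at most $\|F\|$.
\end{proof}

\begin{theorem}\label{th:universal}
For each nonempty metrizable compact convex set $Q$, the cone $\Cone(Q)$ is a
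retract in $\IC$ of the linear type $U$, which has order $3$. No linear type
of smaller order has this property.
\end{theorem}
\begin{proof}
For $F\in U$, let $p_n(v)$ be the $e_F$-mass of the event that the shares of
$(v,n)$ decode to $1$. If $c$ is the clause $Z_{v,n}=Z_{v,n+1}$, then
$|p_n(v)-p_{n+1}(v)|\leq e_F(\mathrm{Bad}_c)$. By Lemma~\ref{lem:sound}, the
sequence $p_n(v)$ has a limit $\rho(F)(v)\in[0,\|F\|]$. If $c$ is the $n$th
clause of the second kind, then
\[
  |p_{9n}(a_n)+p_{9n+3}(b_n)-p_{9n+6}(a_n+b_n)|\leq2\,e_F(\mathrm{Bad}_c),
\]
and this bound tends to $0$. Each pair $(a,b)$ occurs infinitely often, so
$\rho(F)$ satisfies~\eqref{eq:additive}. Hence $\rho(F)\in\Cone(Q)$ and
$\|\rho(F)\|\leq\|F\|$. Each coordinate of $\rho$ is an iterated pointwise
limit of sequences of morphisms $U\to1$. So $\rho$ is a morphism, by dominated
convergence and Lemma~\ref{lem:auto}.

Now let $F=\iota(p)$ and let $c$ be a clause containing $(v,n)$. Let $S$
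consist of $I_c$ and of the observables read by the checks chosen for a finite
set $D$. By Lemmas~\ref{lem:adm} and~\ref{lem:iota},
$q_S(F)=\sum_Zp^c(Z)P_Z|_S$. For $Z$ in the support of $p^c$, all these checks
accept under $P_Z|_S$ by Lemma~\ref{lem:zk}, and the shares of $(v,n)$ decode
to $Z_{v,n}$. Hence $p_n(v)=p[\{(v,n)\}]=p(v)$ for all $n$, and
$\rho\iota=\mathrm{Id}$.

The last statement is Theorem~\ref{th:lattice}, applied to a square.
\end{proof}

\section{The failure of classical duality}

\subsection{A cone which is not reflexive}
For a real Banach space $E$, put
$\Lor(E)=\{(t,x)\in\RR\times E\mid\|x\|\leq t\}$. A linear map $\Lor(E)\to\Rp$
extends to a linear form $(t,x)\mapsto st+x'(x)$, and its positivity means
that $\|x'\|\leq s$. So these maps are exactly the elements of $\Lor(E^*)$.

\begin{lemma}\label{lem:lorentz}
Assume that $E^*$ is separable. Let $B$ be an integrable cone with underlying
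semimodule $\Lor(E^*)$. If $\Lor(E)\subseteq B^\perp$, then
$B^\perp=\Lor(E^{**})$.
\end{lemma}
\begin{proof}
Since $\Lor(E)$ spans $\RR\times E$, each path of $B$ is a bounded
weak$^*$-measurable function into $\RR\times E^*$, and its integrals are
weak$^*$ integrals. By separability, the Borel $\sigma$-algebra of $E^*$ for
the norm is generated by $E$. So these integrals are Bochner integrals, and
each bounded linear form preserves paths and integrals. If $x_n$ increases to
$x$ in $B$, the first coordinate of $x-x_n$ tends to $0$, so $x_n\to x$ in the
Banach norm. Hence each element of $\Lor(E^{**})$ belongs to $B^\perp$.
\end{proof}

Let $\JJ$ be James's space~\cite{James}: it is separable, not reflexive, and
isomorphic to $\JJ^{**}$. So all its iterated duals are separable. Let
$C_{\JJ}=\Cone(Q)$, where $Q$ is the unit ball of $\JJ^*$ with the weak$^*$
topology. Its underlying semimodule is $\Lor(\JJ^*)$. Two applications of
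Lemma~\ref{lem:lorentz} give
\[
  C_{\JJ}^\perp=\Lor(\JJ^{**})
  \qquad\text{and}\qquad
  C_{\JJ}^{\perp\perp}=\Lor(\JJ^{***}).
\]
The canonical map $\JJ^*\to\JJ^{***}$ is not surjective, so $C_{\JJ}$ is not
reflexive.

\begin{theorem}\label{th:op}
The category $\IC$ is not equivalent to its opposite. In particular it has no
$*$-autonomous structure, whatever the tensor product.
\end{theorem}
\begin{proof}
Up to isomorphism, $1$ is the only nonzero object whose endomorphisms commute.
Indeed, take $x$ in the unit ball of such an object and $m\in\cM_0$ with
$m(x)>0$. If $m(\cdot)x$ and $m(\cdot)y$ commute, then $y$ is a multiple of
$x$.

Let $\Phi$ be a contravariant equivalence. We can thus assume that $\Phi1=1$.
Then $\Phi$ acts on the multiplicative monoid $\IC(1,1)=[0,1]$ by an
automorphism, which has the form $t\mapsto t^\alpha$. The pairs $(s,t)$ with
$s+t\leq1$ are exactly the pairs of components of morphisms
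$1\mathbin{\&}1\to1$. They are also exactly those of morphisms
$1\to1\oplus1$. As $\Phi$ exchanges these two descriptions, $\alpha=1$.

For morphisms $f,g:B\to1$ we have $sf+tg=(s,t)\circ\langle f,g\rangle$, and so
$\Phi(sf+tg)=s\,\Phi f+t\,\Phi g$. Hence $\Phi$ extends to a linear bijection
from $B^\perp$ to $\Phi B$. The morphisms $\Phi B\to1$ are the $\Phi x$ for
$x:1\to B$, and $\Phi x\circ\Phi f=f(x)$. For $B=C_{\JJ}$, the cone $\Phi B$
therefore has underlying semimodule $\Lor(\JJ^{**})$ and satisfies
$(\Phi B)^\perp=\Lor(\JJ^*)$. This contradicts Lemma~\ref{lem:lorentz}.
\end{proof}

\subsection{Types which are not reflexive}
We write $B\ana C$ for the cone of analytic functions, which is the function
space of the Kleisli category of the analytic exponential. The $n$th
derivative at zero $\mathsf D_0^{(n)}$ is a bounded, linear and integrable map
from $B\ana C$ to the cone of symmetric $n$-linear maps~\cite[\S8.3]{EG}.

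\begin{theorem}\label{th:nogo}
The cones $U$ and $((M\ana M)\ana M)\ana M$ are not reflexive. Moreover, for a
standard Borel space $X$, the following are equivalent:
\begin{enumerate}
\item some full subcategory of $\IC$ which contains $1$ and $\FM(X)$ and is
  closed under $\lol$ has a dualizing object;
\item $X$ is countable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{th:universal}, $C_{\JJ}$ is a retract of $U$, so $U$ is not
reflexive.

Suppose that the product of $n$ copies of $B$ is a bounded retract of $B'$,
with injections $i_j:B\to B'$ and projections $r_j:B'\to B$. Then the cone of
$n$-linear maps $B^n\to M$ is a bounded retract of $B'\ana M$. The embedding
sends $f$ to $x\mapsto f(r_1x,\dots,r_nx)$. The retraction sends $g$ to
$(x_1,\dots,x_n)\mapsto\mathsf D_0^{(n)}g(i_1x_1,\dots,i_nx_n)$.

Partitioning $\RR$ into Borel copies of itself shows that finite powers of $M$
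are bounded retracts of $M$. The same therefore holds for $K$ and for $A$. We
apply the previous paragraph with $n=1$, $2$ and $16$. It shows in turn that
$K$, $A$ and $U$ are bounded retracts of $M\ana M$, of $(M\ana M)\ana M$ and
of $((M\ana M)\ana M)\ana M$; the last step also uses that $1$ is a retract of
$M$. So this last cone is not reflexive.

Assume~(1), and let $\bot$ be the dualizing object. The map
$t\mapsto t\,\mathrm{Id}$ is an isomorphism
$1\to((1\lol\bot)\lol\bot)\simeq(\bot\lol\bot)$. So $\bot$ is nonzero and its
maps $m(\cdot)y$ are multiples of the identity. Hence $\bot\simeq1$, and all
the objects of the subcategory are reflexive. If $X$ were uncountable, then
$\FM(X)\simeq M$ and the subcategory would contain a copy of $U$. So $X$ is
countable. Conversely, if $X$ is countable then $\FM(X)$ is a PCS, and PCSs
form a full $*$-autonomous subcategory closed under
$\lol$~\cite[\S10]{EG}.
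\end{proof}

\begin{remark}
The cone $U=(A\otimes\dots\otimes A)^\perp$ is a dual, so the double negation
monad of $\IC$ is not idempotent, even on types. The theorem does not exclude
classical models whose function spaces differ from those of $\IC$, such as
models based on dual pairs.
\end{remark}

\section*{Conclusion}

We have examined the two limitations of the theorem of Ehrhard and Geoffroy.
\begin{itemize}
\item The restriction on size is unnecessary: there is a model of
  intuitionistic Linear Logic, with both exponentials, in which one integrates
  over all measurable spaces.
\item The restriction to intuitionistic logic is necessary, even for the
  fragment generated by the real line. One type of order three has the cones
  over all metrizable compact convex sets as retracts.
\end{itemize}
Order three is optimal for this universality property. We have not tried to
minimize the number $16$ of arguments, and we do not know whether reflexivity
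already fails at a lower order.

\end{document}
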